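\documentclass[prd,preprint,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{Horizon Absorption in Black Hole Scattering at Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the mass and spin gained by an initially non-rotating black hole in a two-body encounter at order $G^8$, one post-Minkowskian order beyond existing results. The formulas are in closed form and hold for any mass ratio and relative velocity. Worldline power counting reduces the problem to two probe limits. In one, the absorbing hole follows a geodesic. In the other, it is perturbed by a passing particle, and we obtain the absorption spectrum in terms of exponentials and complete and incomplete Bessel functions. The same amplitudes reproduce the known two-loop conservative tidal scattering angle, which provides a check to all orders in velocity. The results extend to bodies with unequal electric and magnetic dissipation coefficients.
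\end{abstract}

\maketitle

A black hole in a binary absorbs energy and angular momentum from the tidal field of its companion. The effect is small, but it distinguishes a horizon from a material surface, and precise models of gravitational wave sources have to include it. Such models draw increasingly on scattering calculations in the post-Minkowskian expansion, which is organized in powers of Newton's constant $G$ and is exact in the velocity. In that expansion the radiation sent to infinity is known through several orders. The radiation that enters the horizon is known only at the first.

The worldline description of absorption is due to Goldberger and Rothstein~\cite{GR}. They coupled the Weyl tensor to quadrupole operators on the worldline and fixed the correlators of these operators from the graviton absorption cross section. In this way they obtained the leading power absorbed in a non-relativistic binary, a quantity studied earlier by other methods~\cite{early,poisson}. The first post-Newtonian correction for comparable masses was found by Taylor and Poisson~\cite{TP}. Spin has since been included in the worldline theory~\cite{spin}, and very high post-Newtonian orders are available for a test particle on a bound orbit~\cite{munna}.

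For relativistic scattering, the change in mass begins at order $G^7$. It was computed in ref.~\cite{GR20}, rederived with amplitude methods in ref.~\cite{JR}, and confirmed numerically in ref.~\cite{warburton}. The absorbed angular momentum at the same order was obtained by Cipriani et al.~\cite{cipriani}, whose use of black hole perturbation theory is the closest precedent for our calculation. Leading order results also exist for Kerr black holes~\cite{kerr}. To our knowledge no subleading term is known, and recent resummations of the absorbed energy take the $G^7$ term as their only post-Minkowskian input~\cite{barack}.

In this paper we calculate the $G^8$ terms in both the mass and the spin. We first show that their dependence on the masses is simple enough to be fixed by two probe limits, an idea borrowed from the conservative problem~\cite{poly}. We then treat the easier limit, in which the absorbing black hole is the lighter body. Most of the work goes into the opposite limit, where the heavy black hole deflects both its companion and the field that the companion generates. The results are given in Eqs.~(\ref{form}), (\ref{lo}), (\ref{light}), (\ref{e1}) and (\ref{j1}).

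\section{Worldline Absorption}

Consider two non-spinning bodies of masses $m_1$ and $m_2$, the first of which is a black hole. They approach with impact parameter $b$ and relative Lorentz factor $\gamma$. We set $G=1$ except when displaying orders, and write
\begin{equation}
p=\sqrt{\gamma^2-1},\qquad q=p^2,\qquad \Gamma=2\gamma^2-1,\qquad \chi=\mathrm{arccosh}\,\gamma .
\end{equation}

In the theory of ref.~\cite{GR}, the horizon of body 1 is represented by quadrupole operators that couple to the electric and magnetic Weyl tensors $E_{ab}$ and $B_{ab}$. The dissipative part of their response is linear in frequency. Up to total derivatives, the mass and spin then evolve as~\cite{poisson,GR}
\begin{equation}
\label{flux}
\dot m_1=\eta\,(\dot E_{ab}\dot E_{ab}+\dot B_{ab}\dot B_{ab}),\qquad
\dot S_a=2\eta\,\epsilon_{abc}(E_{bd}\dot E_{cd}+B_{bd}\dot B_{cd}),\qquad
\eta=\frac{16}{45}G^5m_1^6 .
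\end{equation}
Components refer to a parallel transported frame, and a dot denotes a proper time derivative.

No other worldline term contributes at relative order $G$. The next term in the frequency expansion of the response is conservative and transfers no net mass or spin. The following dissipative term and the octupole operators are both suppressed by $(Gm_1)^2$. Nonlinear response costs a factor $(Gm_1)^2E_{ab}=O(G^3)$, and the feedback of the absorbed mass and spin is smaller still.

We therefore need the tidal fields of the point particle problem through order $G^2$. They are sums of tree diagrams in which each source on worldline $a$ supplies a factor $Gm_a$. The masses enter in no other way, because the factor $1/m_a$ in a worldline propagator cancels against a vertex. Diagrams with no factor of $m_2$ describe an isolated body and vanish. Hence
\begin{equation}
E_{ab}=Gm_2\left[E^{(0)}_{ab}+Gm_1E^{(1)}_{ab}+Gm_2E^{(2)}_{ab}+O(G^2)\right],
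\end{equation}
with coefficients that do not depend on the masses, and similarly for $B_{ab}$. The infrared logarithm in the trajectories shifts the origin of proper time and drops out of integrated quantities. Integrating Eq.~(\ref{flux}) gives
\begin{equation}
\label{form}
\begin{aligned}
\Delta m_1&=\frac{G^7m_1^6m_2^2}{b^7}\left[e_0+\frac{Gm_1}{b}\,e_1+\frac{Gm_2}{b}\,e_2+O(G^2)\right],\\
\Delta S_1&=\frac{G^7m_1^6m_2^2}{b^6}\left[j_0+\frac{Gm_1}{b}\,j_1+\frac{Gm_2}{b}\,j_2+O(G^2)\right],
\end{aligned}
\end{equation}
where the $e_i$ and $j_i$ depend only on $\gamma$. By reflection symmetry the spin lies along the orbital angular momentum. The limit $m_1\ll m_2$ determines $e_2$ and $j_2$, and the limit $m_2\ll m_1$ determines $e_1$ and $j_1$. Together they give Eq.~(\ref{form}) for every mass ratio.

\section{The Light Black Hole}

Both limits involve a geodesic of a Schwarzschild metric, whose mass we call $M$. Let $f=1-2M/r$ and choose units in which $b=1$, so that the specific angular momentum is $L=p$. The geodesic equations are
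\begin{equation}
\label{geo}
\dot t=\gamma/f,\qquad \dot\varphi=L/r^2,\qquad \dot r^2=\gamma^2-f(1+\xi),\qquad \xi\equiv L^2/r^2 .
\end{equation}
In terms of $R=r+M$, the radial equation takes the Kepler form $\dot R^2=q+2M/R-L^2/R^2$, up to terms of order $M^2$. Introduce a parameter $s$ by $p\,d\tau=R\,ds$, and set $z=\sinh s$ and $c=\cosh s$. To first order in $M$ the solution is
\begin{equation}
\label{orbit}
\begin{gathered}
R=c-\frac Mq,\qquad r=c-\frac{M\gamma^2}{q},\qquad \dot r=\frac{pz}{R},\\
t=\frac\gamma p\left[z+\frac Mq(2q-1)s\right],\qquad
\varphi=\arctan z+\frac{M\Gamma}{q}\frac zc .
\end{gathered}
\end{equation}

For $m_1\ll m_2=M$, the absorbing hole moves on this orbit and feels the background curvature. We use the frame of Marck~\cite{marck}, with its third axis normal to the orbit. It rotates about that axis at the rate $\gamma L/(r^2+L^2)$ relative to a parallel transported frame. In it,
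\begin{equation}
E_{ab}=\frac M{r^3}\,\mathrm{diag}(-2-3\xi,\;1,\;1+3\xi),\qquad
|B_{13}|=\frac{3M}{r^3}\sqrt{\xi(1+\xi)},
\end{equation}
and the other independent components of $B_{ab}$ vanish. Differentiating, and including the rotation of the frame, we find
\begin{equation}
\label{EB}
\begin{aligned}
\dot E_{ab}\dot E_{ab}&=\frac{18M^2}{r^8}\left[\dot r^2(3+16\xi+25\xi^2)+f\xi(1+\xi)\right],\\
\dot B_{ab}\dot B_{ab}&=\frac{18M^2}{r^8}\left[\dot r^2(16\xi+25\xi^2)+f\xi^2\right],\\
\dot S_3&=\frac{18\eta M^2\gamma L}{r^8}\left[(1+\xi)+\xi\right].
\end{aligned}
\end{equation}
Equation~(\ref{geo}) was used to eliminate $\gamma^2$ from the first two lines. The two terms in the last line are the electric and magnetic torques. Substituting for $\dot r^2$,
\begin{multline}
\dot m_1=\frac{18\eta M^2}{r^8}\bigg[3q+\frac{32q^2-2q}{r^2}+\frac{50q^3-30q^2}{r^4}-\frac{50q^3}{r^6}\\
+M\left(\frac6r+\frac{68q}{r^3}+\frac{160q^2}{r^5}+\frac{100q^3}{r^7}\right)\bigg].
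\end{multline}
All the integrals follow from Eq.~(\ref{orbit}):
\begin{equation}
\int\frac{d\tau}{r^{n+2}}=\frac1p\left[\kappa_n+\frac Mq\big(n+1+(n+2)q\big)\kappa_{n+1}\right],\qquad
\kappa_n=\int_{-\pi/2}^{\pi/2}d\theta\,\cos^n\theta .
\end{equation}
The terms of order $M^0$ give the leading coefficients, which are not new~\cite{GR20,JR,cipriani}:
\begin{equation}
\label{lo}
e_0=\frac{5\pi}{16}\,p\,(21\gamma^4-14\gamma^2+1),\qquad j_0=\frac\pi2\,\gamma\,(7\gamma^2-3).
\end{equation}
The terms of order $M$ give
\begin{equation}
\label{light}
\begin{aligned}
e_2&=\frac{1024}{75075\,p}\left(4719+24024q+35360q^2+16000q^3\right),\\
j_2&=\frac{1024\,\gamma}{1575\,q}\left(63+216q+160q^2\right).
\end{aligned}
\end{equation}

\section{The Heavy Black Hole}

Now let $m_2\ll m_1=M$. Body 2 follows the orbit (\ref{orbit}) and perturbs the black hole linearly. The horizon amplitude of multipole $\ell\ge2$ scales as $M^{\ell+1}$~\cite{cipriani}, so only $\ell=2$ contributes at our order. For an equatorial orbit, the modes $m=0,\pm2$ are described by the Zerilli function $Z$, and the modes $m=\pm1$ by the Regge--Wheeler function $X$~\cite{RWZ}. Away from the source both obey $f(f\Psi')'+(\omega^2-V)\Psi=0$, with
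\begin{equation}
\label{pot}
\frac{V_Z}{f}=\frac6{r^2}-\frac{12M}{r^3}+O(M^2),\qquad \frac{V_X}{f}=\frac6{r^2}-\frac{6M}{r^3}.
\end{equation}
We take $\omega>0$ and abbreviate
\begin{equation}
x=\omega/p,\qquad k=\gamma x,\qquad \Omega=\omega^2,\qquad \lambda=(2q-1)k .
\end{equation}

Let $\Psi_{\rm in}$ be the solution that is ingoing at the horizon and $\Psi_{\rm up}$ the one that is outgoing at infinity. Normalize them to $r^3$ and $r^{-2}$ in the region $M\ll r\ll1/\omega$, and call their Wronskian $\mathcal W$. The wave crossing the horizon has amplitude $\Psi_{\rm in}(2M)/\mathcal W$ times the overlap of the source with $\Psi_{\rm up}$. Because the linearized Einstein operator is self-adjoint~\cite{wald}, this overlap is a constant times $\int d\tau\,h_{\mu\nu}\dot x^\mu\dot x^\nu$, where $h_{\mu\nu}$ is the vacuum perturbation built from $\Psi_{\rm up}e^{i\omega t}Y^*_{2m}$. We write it as
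\begin{equation}
\label{amp}
\mathcal A_m=\int d\tau\,e^{i\omega t-im\varphi}\,\mathcal I .
\end{equation}

The reconstruction formulas in Regge--Wheeler gauge are standard~\cite{RWZ}. For even parity one has $h_{tt}/f=fh_{rr}=\mathcal K+\mathcal D$, $h_{tr}=i\omega\mathcal N$ and $h_{\theta\theta}=r^2\mathcal K$, each multiplied by the harmonic. To first order in $M$,
\begin{equation}
\label{rec}
\begin{gathered}
\mathcal K=fZ'+\left(\frac3r-\frac{3M}{2r^2}\right)Z,\qquad
\mathcal N=rZ'+\left(1-\frac{5M}{2r}\right)Z,\\
\mathcal D=-\frac{\Omega r}{f}Z-\frac{5M}{2r}Z'-\frac{9M}{2r^2}Z .
\end{gathered}
\end{equation}
For odd parity, $h_{t\varphi}$ and $h_{r\varphi}$ are proportional to $f(rX)'$ and $i\omega rX/f$. Contracting with the velocity and using Eq.~(\ref{geo}),
\begin{equation}
\label{I}
\begin{aligned}
\mathcal I_{\rm even}&=-\mathcal K+\frac1f\left[\gamma^2(2\mathcal K+\mathcal D)+\dot r^2\mathcal D+2i\omega\gamma\dot r\mathcal N\right],\\
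\mathcal I_{\rm odd}&=-\frac L{r^2}\left[\gamma(rX)'+\frac{i\omega\dot r\,rX}{f}\right].
\end{aligned}
\end{equation}

The radial equation is real and involves $\omega$ only through $\omega^2$. A correction to $\Psi_{\rm in}(2M)/\mathcal W$ of first order in $M\omega$ can thus come only from the ingoing boundary condition, where it is imaginary and changes only the phase. The modulus is a constant times $M^3[1+O(M^2\omega^2)]$. We fix the constants from the slow motion limit, in which $\mathcal I_{\rm even}\to r^{-3}$ and $\mathcal I_{\rm odd}\to Lr^{-4}$. There Eq.~(\ref{flux}) applies with the Newtonian field $E_{ab}=m_2(\delta_{ab}-3n_an_b)/r^3$. Its square $6m_2^2/r^6$ is shared among $m=0,2,-2$ in the amounts $\frac32,\frac94,\frac94$, while $B_{ab}B_{ab}=18m_2^2L^2/r^8$ is shared equally between $m=\pm1$. Defining
\begin{equation}
a_0=\frac p2\mathcal A_0,\quad a_{\pm1}=\frac32\mathcal A_{\pm1},\quad a_{\pm2}=\frac{3p}2\mathcal A_{\pm2},\qquad
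w_0=\frac32,\quad w_{\pm1}=q,\quad w_{\pm2}=\frac14,
\end{equation}
and recalling that a mode carries angular momentum $m/\omega$ per unit energy, we have
\begin{equation}
\label{spec}
\Delta m_1=\frac{4p}\pi\,\eta m_2^2\sum_mw_m\int_0^\infty dx\,x^2|a_m|^2,\qquad
\Delta S_1=\frac4\pi\,\eta m_2^2\sum_mm\,w_m\int_0^\infty dx\,x\,|a_m|^2 .
\end{equation}

We next solve the radial equations to first order in $M$, at arbitrary $\omega r$. The substitutions $Z=f^{-1/2}W(r+M/6)$ and $X=f^{-1/2}W(r-M/3)$ turn both into the Coulomb equation familiar from low frequency black hole perturbation theory~\cite{MST},
\begin{equation}
W''+\left(\Omega+\frac{4M\Omega}r-\frac6{r^2}\right)W=0 .
\end{equation}
At $M=0$ the solutions are $r^3\psi_2/3$, where $\psi_n=(-r^{-1}\partial_r)^n\psi_0$. The choices $\psi_0=\cos(\omega r)/r$ and $\psi_0=\sin(\omega r)/r$ give, respectively,
\begin{equation}
W_0=\frac1{r^2}+\frac\Omega6+\frac{\Omega^2r^2}{24}-\frac{\Omega^3r^4}{144}+\cdots,\qquad
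W_{\rm reg}=\frac{\omega^5r^3}{45}+\cdots .
\end{equation}
The Frobenius method extends the first to the real solution
\begin{equation}
\label{W}
W=W_0+M\left(W_1-4\omega W_{\rm reg}\ln r\right),\qquad W_1=\frac\Omega r+\frac{5\Omega^2r}{18}+O(r^3),
\end{equation}
where $W_1$ is odd in $r$ and has no singularity at finite $r\neq0$.

The outgoing solution is Eq.~(\ref{W}) plus $i+O(M)$ times the regular solution, and the second piece can be dropped. To see this, note that any real radial function gives a real amplitude, since $t$, $\varphi$ and $\dot r$ are odd in $\tau$. The regular solution gives zero at $M=0$, since a uniformly moving source does not couple to a free wave. Its contribution to $a_m$ is therefore imaginary and of order $M$, and affects $|a_m|^2$ only at order $M^2$. With Eq.~(\ref{W}) alone, we write
\begin{equation}
\label{split}
a_m=a_m^{(0)}+\frac{\pi M}q\,a_m^{(1)} .
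\end{equation}
The oscillatory integral (\ref{amp}) is defined by tilting its ends into the upper half $z$ plane. It converges exponentially there because $k>\omega$.

Consider first $M=0$. Let $y=-iz$, so that $r^2=c^2=1-y^2$ and $re^{\mp i\varphi}=1\pm y$. The functions $\psi_n$ satisfy
\begin{equation}
\label{psi}
\frac{d\psi_n}{dy}=y\psi_{n+1},\qquad (1-y^2)\psi_{n+1}=(2n+1)\psi_n-\Omega\psi_{n-1},
\end{equation}
which also defines them for $n<0$. Equation~(\ref{I}) gives $a^{(0)}_m=\langle g_m\rangle$, where $\langle g\rangle=\frac12\int dz\,e^{ikz}g$ and
\begin{equation}
\label{g}
\begin{gathered}
g_0=\tfrac13(1-y^2)\Phi_e,\qquad g_{\pm2}=(1\pm y)^2\Phi_e,\qquad g_{\pm1}=(1\pm y)\Phi_o,\\
\Phi_e=\Gamma(\psi_2-2\Omega\psi_1+\Omega^2\psi_0)+q\Omega\psi_2+2qky(\psi_2-\Omega\psi_1),\\
\Phi_o=\gamma(\psi_2-\Omega\psi_1)+qxy\,\psi_2 .
\end{gathered}
\end{equation}
Since $kz\pm\omega r=x\sinh(s\pm\chi)$, we have $\langle\psi_0\rangle=K_0(x)$. Restoring $b$ and differentiating with respect to it gives $\langle\psi_1\rangle=xK_1(x)$. All other terms reduce to these two by Eq.~(\ref{psi}) and integration by parts,
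\begin{equation}
\label{ibp}
\langle y^{l+1}\psi_{n+1}\rangle=k\langle y^l\psi_n\rangle-l\langle y^{l-1}\psi_n\rangle-\varepsilon_n ,
\end{equation}
where the boundary term $\varepsilon_n$ vanishes for the present contour. One finds $\langle\psi_n\rangle=x^nK_n$ and
\begin{equation}
\label{a0}
\begin{aligned}
a^{(0)}_0&=qx^2K_0+\Gamma xK_1,\\
a^{(0)}_{\pm1}&=\gamma x^2K_0+(2\gamma x\pm x^2)K_1,\\
a^{(0)}_{\pm2}&=(2+q)x^2K_0+(\Gamma x\pm2\gamma x^2)K_1 .
\end{aligned}
\end{equation}
Inserting these in Eq.~(\ref{spec}) gives Eq.~(\ref{lo}) again, as Eq.~(\ref{form}) requires.

At order $M$ we begin with the logarithm in Eq.~(\ref{W}). It contributes $-4M\omega\langle g_m^{\rm reg}\ln c\rangle$, where $g_m^{\rm reg}$ is Eq.~(\ref{g}) with $\psi_0=\sin(\omega r)/r$. Terms in which the logarithm is differentiated are meromorphic and belong with those treated below. The function $g_m^{\rm reg}$ is entire, and $\ln c$ jumps by $i\pi$ across the cut $y>1$. Wrapping the contour around the cut gives
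\begin{equation}
2\pi M\omega\int_1^\infty dy\,e^{-ky}g^{\rm reg}_m .
\end{equation}
This integral obeys the same rules as before, now with $\varepsilon_n=e^{-k}\omega^{2n+1}/(2n+1)!!$, where $(-1)!!=1$ and $(-3)!!=-1$. Setting $y=\cosh\theta$ shows that the integral of $\psi_0$ is $\mathcal J_0$, and differentiating in $b$ shows that the integral of $\psi_1$ is $x\mathcal J_1-\omega e^{-k}$. Here
\begin{equation}
\mathcal J_n(x)=\int_0^\chi d\theta\,\cosh(n\theta)\,e^{-x\cosh\theta}
\end{equation}
is the Bessel integral for $K_n$, cut off at the relative rapidity. The reduction yields
\begin{equation}
\int_1^\infty dy\,e^{-ky}g^{\rm reg}_m=a^{(0)}_m\big|_{K\to\mathcal J}+\omega e^{-k}\delta_m ,
\end{equation}
with the boundary terms
\begin{equation}
\label{delta}
\begin{gathered}
\delta_0=-\Gamma-\tfrac43qk-\tfrac23q\Omega,\qquad
\delta_{-1}=-2\gamma-qx,\qquad \delta_{-2}=-\Gamma,\\
\delta_1=-2\gamma-(2+q)x-\tfrac23\Omega(\gamma+qx),\qquad
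\delta_2=-\Gamma-4k+\tfrac43\Omega(q-1+qk-q\Omega).
\end{gathered}
\end{equation}

The remaining terms reduce to a multiple of $a_m^{(0)}$ and a single residue. The reason is that, apart from the logarithm, the order $M$ part of each radial function has the opposite parity in $r$ to the order $M^0$ part. On the orbit (\ref{orbit}), the quantities $\hat{\mathcal I}=R\,\mathcal I_{\rm even}/c$ and $\hat{\mathcal I}=R\,\mathcal I_{\rm odd}/p$ therefore both take the form
\begin{equation}
\label{Ihat}
\hat{\mathcal I}=c\,(\alpha+y\beta)+\frac Mq(\sigma+y\rho),
\end{equation}
where $\alpha,\beta,\sigma,\rho$ are functions of $c^2$ whose only singularity is a pole at $c=0$. We expand the phase in Eq.~(\ref{amp}) and use $is=-\pi/2+\arccos y$. The part of $a_m$ without the logarithm becomes
\begin{equation}
\left(1-\frac{\pi M\lambda}{2q}\right)a^{(0)}_m+\frac Mq\langle F_m\rangle,\qquad
F_m=P_m\left[\sigma+y\rho+(\alpha+y\beta)(m\Gamma y+\lambda c\arccos y)\right],
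\end{equation}
where $P_0=1$, $P_{\pm1}=3/(1\mp y)$ and $P_{\pm2}=3(1\pm y)/(1\mp y)$. The product $c\arccos y=c^2+c^4/6+\cdots$ is analytic in the upper half $z$ plane. The only singularity of $F_m$ there is thus a pole at $y=1$. Closing the contour gives $\langle F_m\rangle=\pi e^{-k}R_m$, where $R_m$ is the coefficient of $1/u$ in $e^{ku}F_m$ at $y=1-u$, $c^2=u(2-u)$.

Only a few Laurent coefficients enter this residue. From Eqs.~(\ref{W}) and (\ref{rec}), omitting the logarithm and terms too regular to contribute,
\begin{equation}
\label{series}
\begin{aligned}
Z&=W_0+M\left(\frac2{3r^3}+\frac{7\Omega}{6r}+\frac{\Omega^2r}3\right),\qquad
X=W_0+M\left(\frac5{3r^3}+\frac{7\Omega}{6r}+\frac{7\Omega^2r}{24}\right),\\
\mathcal K&=\frac1{r^3}+\frac\Omega{2r}+\frac{5\Omega^2r}{24}+M\left(\frac5{2r^4}+\frac{25\Omega}{12r^2}+\frac{53\Omega^2}{48}\right),\\
\mathcal N&=-\frac1{r^2}+\frac\Omega6+\frac{\Omega^2r^2}8+M\left(-\frac{23}{6r^3}-\frac{5\Omega}{12r}+\frac{9\Omega^2r}{16}\right),\\
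\mathcal D&=-\frac\Omega r-\frac{\Omega^2r}6-\frac{\Omega^3r^3}{24}+M\left(\frac1{2r^4}-\frac{41\Omega}{12r^2}-\frac{91\Omega^2}{48}-\frac{91\Omega^3r^2}{288}\right).
\end{aligned}
\end{equation}
Substituting these series and the orbit (\ref{orbit}) into Eq.~(\ref{I}) gives Table~\ref{laurent}. Positive powers of $c^2$ are not needed, since $P_m$ has at most a simple pole.

\begin{table}[t]
\caption{Laurent coefficients of the functions in Eq.~(\ref{Ihat}).}
\label{laurent}
\small
\begin{tabular}{lc|cccc}
\hline\hline
&&$\alpha$&$\beta$&$\sigma$&$\rho$\\ \hline
even&$c^{-6}$&$0$&$0$&$-\frac12q^2$&$0$\\
&$c^{-4}$&$\Gamma+q\Omega$&$2qk$&$2+14q+16q^2+q\Omega(2+\frac{77}{12}q)$&$qk(4+\frac{47}3q)$\\
&$c^{-2}$&$\frac16q\Omega^2-\frac12\Gamma\Omega$&$-\frac13qk\Omega$&$\frac{33}{16}q^2\Omega^2-\frac16q\Omega(23+34q)$&$\frac16q^2k\Omega$\\
&$c^0$&$\frac1{24}\Omega^2(\Gamma+q\Omega)$&$-\frac14qk\Omega^2$&$\ \frac{79q-24}{288}q\Omega^3-\frac{1+10q+18q^2}{12}\Omega^2\ $&$\frac18qk\Omega^2(4-9q)$\\ \hline
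odd&$c^{-4}$&$\gamma$&$qx$&$\gamma(3+\frac{22}3q)$&$qx(3+\frac{20}3q)$\\
&$c^{-2}$&$-\frac16\gamma\Omega$&$\frac16qx\Omega$&$-\frac16\gamma\Gamma\Omega$&$\frac16qx\Omega(1+10q)$\\
&$c^0$&$-\frac18\gamma\Omega^2$&$\frac1{24}qx\Omega^2$&$\frac1{24}\gamma\Omega^2(3-14q)$&$\frac1{24}qx\Omega^2(8q-1)$\\
\hline\hline
\end{tabular}
\end{table}

Collecting the three contributions, the correction to the horizon amplitude is
\begin{equation}
\label{a1}
a^{(1)}_m=-\frac\lambda2\,a^{(0)}_m+2q\omega\,a^{(0)}_m\big|_{K\to\mathcal J}+e^{-k}\,\Pi_m,\qquad \Pi_m=R_m+2q\Omega\,\delta_m .
\end{equation}
Taking the residues, and using $qk^2=\gamma^2\Omega$, we obtain
\begin{equation}
\label{Pi}
\begin{aligned}
\Pi_0={}&\tfrac12+\tfrac72q+\tfrac{125}{32}q^2+\left(\tfrac72+\tfrac{189}{32}q\right)qk+\tfrac1{32}(79+21q)q\Omega+\tfrac1{48}q^2k\Omega-\tfrac{29}{96}q^2\Omega^2,\\
\Pi_{-1}={}&\gamma\left(\tfrac32+\tfrac{15}4q\right)+\left(\tfrac{17}4+\tfrac{41}8q\right)qx-\tfrac34q\gamma\Omega-q^2x\Omega,\\
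\Pi_1={}&\gamma\left(\tfrac32+\tfrac{15}4q\right)+\left(1+\tfrac{33}4q+\tfrac{51}8q^2\right)x+\left(6+\tfrac12q\right)\gamma\Omega\\
&+\tfrac14q(q-1)x\Omega+\tfrac1{12}q\Omega^2(2\gamma-qx),\\
\Pi_{-2}={}&\tfrac94q+\tfrac{45}{16}q^2+\tfrac{89}{32}q^2k-\left(2+\tfrac{99}{32}q\right)q\Omega,\\
\Pi_2={}&\tfrac94q+\tfrac{45}{16}q^2+\left(-1+\tfrac92q+\tfrac{219}{32}q^2\right)k+\left(\tfrac{23}2+\tfrac{169}{16}q+\tfrac{31}{32}q^2\right)\Omega\\
&+\tfrac{19}{16}qk\Omega-\tfrac1{48}q(17+q)\Omega^2+\tfrac1{48}q^2\Omega^2(5k-\Omega).
\end{aligned}
\end{equation}
These formulas give the absorption spectrum of the heavy black hole, mode by mode, at next-to-leading order.

\section{Mass and Spin Transfer}

It remains to integrate over frequency. From Eqs.~(\ref{spec}), (\ref{split}) and (\ref{a1}),
\begin{equation}
\label{assemble}
e_1=\frac{128}{45p}\,\Sigma_e,\qquad j_1=\frac{128}{45q}\,\Sigma_j,\qquad
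\Sigma=-\frac\gamma2(2q-1)\,Q[K]+2p^3\,Q[\mathcal J]+T .
\end{equation}
Here $\Sigma_e=\sum_mw_m\int dx\,x^2a^{(0)}_ma^{(1)}_m$ and $\Sigma_j=\sum_mm\,w_m\int dx\,x\,a^{(0)}_ma^{(1)}_m$. The three terms in $\Sigma$ come from the three terms in Eq.~(\ref{a1}).

The term $T$ involves $\mu_n=\int_0^\infty dx\,x^ne^{-\gamma x}K_0$ and $\nu_n=\int_0^\infty dx\,x^ne^{-\gamma x}K_1$. The basic integral is $\mu_0=\chi/p$. The identities $K_0'=-K_1$ and $(xK_1)'=-xK_0$ give the rest:
\begin{equation}
\label{mu}
\nu_n=n\mu_{n-1}-\gamma\mu_n,\qquad q\mu_1=\gamma\mu_0-1,\qquad
q\mu_n=(2n-1)\gamma\mu_{n-1}-(n-1)^2\mu_{n-2}\quad(n\ge2).
\end{equation}
Multiplying Eq.~(\ref{a0}) by Eq.~(\ref{Pi}) and eliminating the $\nu_n$ gives the coefficients in Table~\ref{moments}.

\begin{table}[t]
\caption{Coefficients of $\mu_n$ in $T_e$ and $T_j$. An additional factor of $\gamma$ is understood for odd $n$ in $T_e$ and for even $n$ in $T_j$.}
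\label{moments}
\footnotesize
\begin{tabular}{c|l|l}
\hline\hline
$n$&$192\,T_e$&$96\,T_j$\\ \hline
2&$432+7992q+23625q^2+17010q^3$&$-144+3096q+7965q^2+1890q^3$\\
3&$-336+3384q+29769q^2+29298q^3$&$-336+2952q+17973q^2+15999q^3+1890q^4$\\
4&$-432+5088q+23457q^2+10527q^3-8352q^4$&$5016q+2850q^2-5316q^3+570q^4$\\
5&$6120q+12918q^2+3126q^3-1734q^4$&$459q^2+834q^3-213q^4-60q^5$\\
6&$-195q^2-704q^3+935q^4-508q^5$&$-278q^3+328q^4-72q^5$\\
7&$-312q^3-40q^4-64q^5$&$92q^4+10q^5-10q^6$\\
8&$102q^4-132q^5+4q^6$&$-22q^5+2q^6$\\
9&$-24q^5+2q^6$&$q^6$\\
10&$q^6$&$0$\\
\hline\hline
\end{tabular}
\end{table}

For the other two terms, let $I^{00}_n$, $I^{11}_n$ and $I^{01}_n$ be the integrals of $x^n$ times $K_0\mathcal J_0$, $K_1\mathcal J_1$ and $K_0\mathcal J_1+K_1\mathcal J_0$. Equation~(\ref{a0}) gives
\begin{equation}
\begin{aligned}
Q_e&=2\left[\Gamma^2\left(I^{11}_5+\tfrac12I^{01}_6\right)+\gamma^2\left(I^{00}_7+I^{11}_7\right)+q^2I^{00}_7\right]\\
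&\quad+2q\left[\gamma^2\left(I^{00}_7+2I^{01}_6+4I^{11}_5\right)+I^{11}_7\right],\\
Q_j&=2\gamma\left[(2+q)I^{01}_6+2\Gamma I^{11}_5\right]+2q\gamma\left[I^{01}_6+4I^{11}_5\right].
\end{aligned}
\end{equation}
In each expression the first bracket is electric and the second magnetic. For $Q[K]$ one replaces $\mathcal J$ by $K$, and the integrals are standard: $I^{11}_5=\frac85$, $I^{01}_6=\frac{32}5$, $I^{00}_7=\frac{288}{35}$ and $I^{11}_7=\frac{384}{35}$. For $Q[\mathcal J]$ we use $\mathcal J_0'=-\mathcal J_1$ and $(x\mathcal J_1)'=-x\mathcal J_0+pe^{-\gamma x}$. Integration by parts then gives
\begin{equation}
\label{KJ}
I^{01}_{n+1}=(n+1)I^{00}_n=(n-1)I^{11}_n+p\nu_n,\qquad
2\left(I^{00}_n+I^{11}_n\right)=(n-1)I^{01}_{n-1}+p\mu_{n-1},
\end{equation}
for $n\ge1$ and $n\ge2$ respectively. The case $n=1$ gives $I^{01}_2=p\nu_1$, and the cases $n=3,5,7$ determine in turn all the integrals we need.

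Equations~(\ref{mu}) and (\ref{KJ}) reduce everything to $\mu_0$. Substituting in Eq.~(\ref{assemble}), we find
\begin{align}
e_1=\frac{512}{p^7}\bigg[&\frac\gamma{525}\big(7794675+10162950q+3180660q^2+88966q^3-4044q^4+288q^5+320q^6\big)\nonumber\\
&-\frac\chi p\big(14847+29256q+17644q^2+3116q^3\big)\bigg],\label{e1}\\
j_1=\frac{1024}{225\,q^3}\bigg[&47925+68565q+23149q^2+678q^3+36q^4+32q^5\nonumber\\
&-\frac{15\gamma\chi}p\big(3195+3506q+800q^2\big)\bigg].\label{j1}
\end{align}
Together with Eqs.~(\ref{lo}) and (\ref{light}), this completes Eq.~(\ref{form}). If body 2 is also a black hole, its gain in mass and spin follows by exchanging the labels.

We have three checks, none of which was used in the derivation. The first is the non-relativistic limit. A Newtonian orbit depends on the masses only through $m_1+m_2$, so the two probe calculations must agree as $p\to0$. In Eq.~(\ref{e1}) the poles $p^{-7}$, $p^{-5}$ and $p^{-3}$ cancel, and in Eq.~(\ref{j1}) the poles $q^{-3}$ and $q^{-2}$ cancel. What remains is
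\begin{equation}
e_1\simeq e_2\simeq\frac{11264}{175\,p},\qquad j_1\simeq j_2\simeq\frac{1024}{25\,q}.
\end{equation}

The second check holds at all velocities. Without the two powers of frequency in Eq.~(\ref{spec}), the same amplitudes give $\int d\tau\,E_{ab}E_{ab}$ and $\int d\tau\,B_{ab}B_{ab}$. Their $m_1m_2^2$ terms have coefficients $8p^{-3}\sum w_m\int dx\,a^{(0)}_ma^{(1)}_m$, summed over even and odd $m$ respectively. The reductions above give
\begin{equation}
\begin{aligned}
\int d\tau\,E^2\Big|_{m_1m_2^2}=\frac{16}{35p^5b^6}\Big[&224\gamma^9-728\gamma^7+5628\gamma^5+65982\gamma^3+28329\gamma\\
&-105(440\gamma^4+474\gamma^2+33)\chi/p\Big],\\
\int d\tau\,B^2\Big|_{m_1m_2^2}=\frac{16}{35p^5b^6}\Big[&224\gamma^9-728\gamma^7+5488\gamma^5+66262\gamma^3+28084\gamma\\
&-105(440\gamma^4+474\gamma^2+32)\chi/p\Big].
\end{aligned}
\end{equation}
Multiplied by Love numbers, these integrals are tidal corrections to the radial action. Minus their derivative with respect to the orbital angular momentum is the correction to the scattering angle. That angle has been computed from two-loop Feynman diagrams~\cite{CS,KLP}. Our expressions reproduce the corresponding part of Eq.~(7) of ref.~\cite{KLP}, namely the odd powers of $\gamma$ and the inverse hyperbolic terms multiplying $\kappa_{E^2}$ and $\kappa_{B^2}$. Every coefficient agrees, including the normalization. This comparison involves every term of Eqs.~(\ref{a1}) and (\ref{Pi}).

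The third check distinguishes $m$ from $-m$, which matters for the spin. A tidal field that decays as $|t|^{-3}$ has a continuously differentiable Fourier transform, so $a_m(x)$ and $a_{-m}(-x)$ must agree through order $x$. Expanding Eq.~(\ref{a1}), we find that $a^{(1)}_0$ has no linear term, and that
\begin{equation}
\begin{aligned}
a^{(1)}_{\pm1}&=\gamma\left(\tfrac32+\tfrac{15}4q\right)\pm\left(\tfrac12+2q+\tfrac58q^2\right)x+\cdots,\\
a^{(1)}_{\pm2}&=\tfrac94q+\tfrac{45}{16}q^2\pm\left(-\tfrac12+\tfrac94q+\tfrac{65}{32}q^2\right)k+\cdots,
\end{aligned}
\end{equation}
as required.

The new terms are sizable even in weak fields. At $\gamma=\sqrt2$ one has $e_1/e_0\simeq26.6$ and $e_2/e_0\simeq19.5$. For equal masses and $b=100\,G(m_1+m_2)$, the absorbed energy is then about $23\%$ above its leading order value. At large $\gamma$ the ratio $e_2/e_0$ tends to a constant, while $e_1/e_0\to524288\,\gamma/(11025\pi)$. The expansion therefore requires $Gm_1\gamma\ll b$ as well as a small deflection. This is the condition that the Lorentz contracted field of the companion vary slowly on the scale of the horizon.

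\section{Speculations}

The growth of $e_1/e_0$ with $\gamma$ suggests that the dominant high energy terms at each order combine into a function of $Gm_1\gamma/b$. Such a function would describe the absorption of a weak gravitational shock wave by a Schwarzschild black hole, and Eqs.~(\ref{lo}) and (\ref{e1}) would supply its first two coefficients. We have not shown that this resummation exists.

At order $G^9$ the correction to Eq.~(\ref{form}) has three mass structures. The $m_2^2$ term follows from Eq.~(\ref{EB}). The $m_1^2$ term involves octupole absorption and the radial equation at second order, and it may yield to the contour method used here. The mixed term $m_1m_2$ is invisible in both probe limits and will need a calculation at finite mass ratio.

\section{Conclusions}

We have obtained the mass and spin absorbed by a Schwarzschild black hole in a two-body encounter through order $G^8$, with exact dependence on the velocity and on both masses. We have not treated initially spinning black holes or the absorptive impulse at this order.

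As in ref.~\cite{GR}, the structure of the absorbing body enters only through its low frequency response. Suppose that the electric and magnetic terms in Eq.~(\ref{flux}) have independent coefficients $\eta_E$ and $\eta_B$, as they would for a viscous star. Their contribution is given by Eq.~(\ref{form}) with
\begin{equation}
e_i\to\frac{\eta_E+\eta_B}{2\eta}\,e_i+\frac{\eta_E-\eta_B}{2\eta}\,\tilde e_i ,
\end{equation}
and likewise for $j_i$. The functions $\tilde e_i$ and $\tilde j_i$ are the same sums as before with the sign of the magnetic terms reversed:
\begin{equation}
\begin{gathered}
\tilde e_0=\frac{5\pi p}2,\qquad \tilde e_2=\frac{11264\,(9+8q)}{1575\,p},\qquad
\tilde j_0=2\pi\gamma,\qquad \tilde j_2=\frac{1024\,\gamma\,(7+8q)}{175\,q},\\
\tilde e_1=\frac{512}{15p^7}\left[\gamma(600+407q+22q^2-2q^3+4q^4)-\frac\chi p(600+807q+240q^2)\right],\\
\tilde j_1=\frac{1024}{45q^3}\left[231+221q+19q^2+2q^3+4q^4-\frac{\gamma\chi}p(231+144q)\right].
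\end{gathered}
\end{equation}

For black holes, Eq.~(\ref{e1}) can be inserted directly into the resummation of ref.~\cite{barack}. It also predicts the $b^{-8}$ term in the horizon energy computed numerically in ref.~\cite{warburton}, a comparison that remains to be made.

\end{document}
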